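# Secondary analytic indices without small eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott used analytic torsion forms and eta forms to push forward flat bundles with trivialised characteristic forms. His theorem says that these pushforwards are well defined and independent of geometric choices. We give a new proof. The hard step, additivity of the torsion form, comes from an explicit degeneration along which the cohomology does not jump.

## 1. Introduction

Lott's theorem [L, Props. 7–9 and 32–34] is Theorem A below. Its difficulty lies in Theorem B, the additivity of the analytic torsion form for an exact sequence $0\to F'\to F\to F''\to0$ of flat bundles.

**Previous work.** Lott shows that the defect in this formula is a cohomology class independent of metrics. He multiplies the extension class by $u$ and lets $u\to0$. This limit is singular whenever the connecting map $\delta$ is nonzero: the cohomology jumps and eigenvalues tend to zero. Already for a unipotent rank-two bundle on a circle, two terms of the defect diverge like $\log u$. Continuity of their sum is asserted in [L], by analogy with a finite-dimensional argument in [BL].

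Later accounts [Bu, G, BG] quote Lott's result, and I know of no other proof. Degenerations of torsion forms with jumping cohomology are treated in full for iterated fibrations [Ma] and for gluing [PZZ, Y], by isolating and estimating the small eigenvalues.

**What is new.** We remove the singular limit. We split the fibrewise de Rham complex into six pieces in each degree and rescale them so that $\delta$ stays fixed. The resulting family is polynomial and has cohomology of constant rank. It ends at a split extension plus the cone of an isomorphism of finite-rank bundles (Lemma 3). The only large-time analysis left is the standard constant-rank limit, whose short proof we include. The remaining assertions, for both of Lott's theories, follow from one application of Stokes' theorem.

The use of a closed defect form is taken from [BL, L]. The weights are suggested by Deligne's décalage [D]. Mickler [Mi] uses a different Hodge splitting to remove a singular term in a problem about Ray–Singer metrics.

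Our inputs are standard elliptic theory and the primary local index theorems of Bismut and Bismut–Lott. Only definitions are taken from [L]. We do not discuss Lott's transfer conjecture or his verification of it over a point.

## 2. Definitions and statements

Let $\pi:M\to B$ be a smooth fibre bundle with closed $n$-dimensional fibre $Z$. The base is connected and need not be compact. A *geometry* is a horizontal distribution together with a vertical Riemannian metric. It determines a connection on $TZ$.

Write $\equiv$ for equality modulo exact forms. For a form $\beta=\beta_s+ds\wedge\beta'_s$ on $I\times B$, where $I=[0,1]$, put $\int_I\beta=\int_0^1\beta'_s\,ds$. Then
$$\beta_1-\beta_0\equiv\int_I d\beta. \tag{1}$$
A closed form that is a locally uniform limit of exact forms is exact, since its periods vanish.

### 2.1 Torsion forms

Put $f(z)=ze^{z^2}$ and $\psi(t)=f'(it/2)$. Let $\varphi$ multiply $j$-forms by $(2\pi i)^{-j/2}$.

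Let $W$ be a graded Hermitian bundle with number operator $N$. Let $A=\sum A_{[j]}$ be a flat superconnection of total degree one: $A^2=0$, and $A_{[j]}$ has form degree $j$ and shifts the grading by $1-j$. Put
$$X=\tfrac12(A^*-A),\qquad c(A)=(2\pi i)^{1/2}\varphi\operatorname{Str}f(X),\qquad \langle Y\rangle_A=\varphi\operatorname{Str}\big(Yf'(X)\big).$$
The superconnection $A_t=t^NAt^{-N}$ has $X_t=\sum t^{1-j}X_{[j]}$. Our $t$ is the square root of the parameter in [BL, L].

For a flat bundle $F$ with metric $h$ we have $X=\omega/2$, where $\omega=h^{-1}\nabla h$, and we write $c(F)$. Note that $\operatorname{tr}\omega^{2j}=0$ for $j>0$.

When the cohomology $H$ of $A_{[0]}$ has constant rank, it is a graded flat bundle. We give it the metric of harmonic representatives and put $\chi'=\operatorname{Str}(N|_H)$. The torsion form is
$$-\int_0^\infty\Big[\langle N\rangle_{A_t}-\nu\,\psi(t)-\chi'\big(1-\psi(t)\big)\Big]\frac{dt}t, \tag{2}$$
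in the following two cases.

* For an exact sequence $(E^\bullet,v)$ of flat Hermitian bundles, take $A=v+\nabla$ and $\nu=\operatorname{Str}N$. This defines $T(E^\bullet)$. Short exact sequences are placed in degrees $1,2,3$.
* For a flat Hermitian bundle $F$ on $M$, take $W=\Omega(Z;F)$, $A=d^M$ and $\nu=\frac n2\chi(Z)\operatorname{rk}F$. This defines $\mathcal T(F)$.

Here $d^M$ has three components: the fibrewise differential, a connection, and contraction with the curvature of the horizontal distribution.

We use the following results of Bismut and Lott [BL, §§II–III]. In both cases $\langle N\rangle_{A_t}\to\nu$ as $t\to0$, the integral (2) converges, and
$$dT(E^\bullet)=\sum_k(-1)^kc(E^k),\qquad d\mathcal T(F)=\int_Ze\wedge c(F)-c(H). \tag{3}$$
Here $e$ is the Euler form of $TZ$, which is zero for odd $n$.

We need one computation. Suppose $A=v+\nabla$, where $v$ is a parallel isometric isomorphism between two flat bundles in consecutive degrees. Then $X_t^2=(\omega^2-t^2)/4$. If $Y$ is a constant scalar on each of the two bundles, it follows that
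$$\langle Y\rangle_{A_t}=\psi(t)\operatorname{Str}Y. \tag{4}$$
In particular, $T$ vanishes on orthogonal sums of such isomorphisms.

### 2.2 Eta forms

A *duality bundle* $E$ is a real flat bundle with a parallel nondegenerate $\epsilon$-symmetric form, where $\epsilon=\pm1$. A *metric* on it is a form-preserving automorphism $J$ such that $J^2=\epsilon$ and $(\cdot,J\cdot)$ is positive definite. Its characteristic form is
$$p(E)=\varphi\operatorname{tr}\big(\epsilon^{-1/2}Je^{\omega^2/4}\big).$$
Call $(E,J)$ *hyperbolic* if $E$ is the direct sum of two flat isotropic subbundles interchanged by $J$. Identifying the second with the dual of the first gives Lott's description.

In this setting $n$ is even and $TZ$ is oriented. Put $\epsilon_k=(-1)^{k(k-1)/2}$. On $W=\Omega(Z;E)$, let $J^W$ act on $k$-forms by $\epsilon_k\,{*}\otimes J$. The cohomology $H$ is an $\epsilon\epsilon_n$-symmetric duality bundle under the pairing $\epsilon_k\int_Z(x\wedge y)$, where $k=\deg x$. Its metric is the restriction of $J^W$ to harmonic forms.

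Put $\gamma=(\epsilon\epsilon_n)^{-1/2}J^W$ and $C_t=\frac12(A_t+A_t^*)$, where $A=d^M$. Define $p_t$, $\eta_t$ and the eta form by
$$p_t+dt\wedge\eta_t=\varphi\operatorname{Tr}\big(\gamma\,e^{-(C_t+dt\,\partial_t)^2}\big),\qquad \tilde\eta(E)=-\int_0^\infty\eta_t\,dt. \tag{5}$$
Let $L$ be the local index form of the vertical signature operator, with the sign determined by $\gamma$. In §5 we prove convergence and the formula
$$d\tilde\eta(E)=\int_ZL\wedge p(E)-p(H). \tag{6}$$

### 2.3 The groups

Fix a right Noetherian ring $R$ and a representation on $\mathbb C^\ell$ that makes $\mathbb C^\ell$ a flat left $R$-module. Complexification means $\otimes_R\mathbb C^\ell$. It is exact and commutes with fibre cohomology. We use common notation for the two theories.

| | $\widehat K^0_R$ | $\widehat L^0_\epsilon$ |
|---|---|---|
| cycle $E$ | local system of finitely generated right $R$-modules, with a metric on its complexification | duality bundle with a metric |
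| degrees of $\beta$ | even | $-\epsilon$ modulo $4$ |
| $\kappa(E)$ | $c(E)$ | $p(E)$ |
| $\mathcal I$ | $e$ | $L$ |
| $\mathcal S(E)$ | $\mathcal T(E)$ | $\tilde\eta(E)$ |

Each group is generated by isomorphism classes $[E]$ and by symbols $a(\beta)$, additive in the real form $\beta$ taken modulo exact forms. Lott's generating triples are the elements $[E]+a(\beta)$.

The relations in $\widehat K^0_R$ are
$$[F]-[F']-[F'']=-a\big(T(F^\bullet)\big) \tag{7}$$
for short exact sequences $F^\bullet$. The relations in $\widehat L^0_\epsilon$ are additivity under orthogonal sums, vanishing of hyperbolic cycles, and
$$[E_1]-[E_0]=-a\Big(\int_I\kappa(\tilde E)\Big). \tag{8}$$
Here $\tilde E$ is the cycle on $I\times M$ given by a path of metrics on a fixed $E$.

Relation (8) also holds in $\widehat K^0_R$. To see this, apply (1) and (3) to the torsion form of $0\to E_0\to E_s\to0\to0$, which vanishes at $s=0$.

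Setting $\kappa(a(\beta))=-d\beta$ extends $\kappa$ to a homomorphism on each group. Its kernels are $\overline K^0_R$ and $\overline L^0_\epsilon$. Define
$$\pi_![E]=[H]-a\big(\mathcal S(E)\big),\qquad \pi_!a(\beta)=a\Big(\int_Z\mathcal I\wedge\beta\Big).$$
In $K$-theory, $[H]$ means $\sum(-1)^k[H^k(Z;E)]$.

**Theorem A (Lott).** *These formulas define homomorphisms $\widehat K^0_R(M)\to\widehat K^0_R(B)$ and $\widehat L^0_\epsilon(M)\to\widehat L^0_{\epsilon\epsilon_n}(B)$. They restrict to homomorphisms*
$$\overline K^0_R(M)\to\overline K^0_R(B),\qquad \overline L^0_\epsilon(M)\to\overline L^0_{\epsilon\epsilon_n}(B)$$
*that are independent of the geometry.*

Let $\mathcal H$ be the long exact cohomology sequence of $F^\bullet$, with $H'^k,H^k,H''^k$ in degrees $3k+1,3k+2,3k+3$. Give its kernels $\mathcal K^j\subset\mathcal H^j$ the subspace metrics, and put
$$\Theta(\mathcal H)=\sum_j(-1)^j\,T(\mathcal K^j\to\mathcal H^j\to\mathcal K^{j+1}).$$
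By (3), $d\Theta(\mathcal H)=c(H)-c(H')-c(H'')$.

**Theorem B.** *For every short exact sequence $F^\bullet$ of flat bundles on $M$, with arbitrary Hermitian metrics, the form*
$$\Sigma=\mathcal T(F)-\mathcal T(F')-\mathcal T(F'')+\Theta(\mathcal H)-\int_Ze\wedge T(F^\bullet)$$
*is exact.*

The proof works verbatim with $T(\mathcal H)$ in place of $\Theta(\mathcal H)$, which is Lott's formulation.

## 3. The constant-rank limit

On $W=\Omega(Z;F)$, an *operator* means a smooth family of fibrewise pseudodifferential operators. Call a flat superconnection $A$ of total degree one *admissible* if:

* $A_{[0]}$ has order one and $A_{[0]}^*-A_{[0]}$ is elliptic;
* $A_{[j]}-d^M_{[j]}$ has order zero for $j\ge1$.

In finite rank we impose no condition. In either case $X=V+Q$, where $V=X_{[0]}$ is skew-adjoint, and $Q$ is bounded and of positive form degree.

The next lemma is the resolvent argument of [BL], with parameters.

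**Lemma 1.** *Let $A$ be admissible and depend smoothly on parameters, among which we count the base point. Let $g(z)$ be a polynomial times $e^{z^2}$.*

*(a) $g(X)$ is a smooth family of smoothing operators.*

*(b) Suppose the orthogonal projection $P$ onto $\ker V$ has constant rank. Then $g(X_t)$ is smooth in trace norm as a function of the parameters and of $r=1/t\in[0,\infty)$. At $r=0$ it equals $Pg(\omega_H/2)P$.*

*Proof.* Fix an integer $m>n$, and let $\operatorname{Re}\lambda=\pm1$ or $\lambda=2$. The resolvent $\rho=(\lambda-V)^{-1}$ has norm at most one. By the elliptic estimate it is smooth with values in the Schatten class of exponent $m$, and each derivative grows at most polynomially in $\lambda$. We have
$$(\lambda-X)^{-1}=\sum_{j=0}^{\dim B}\rho\,(Q\rho)^j,$$
$$g(X)=(2-X)^{-m}\,\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\pm1}(2-\lambda)^{2m}g(\lambda)(\lambda-X)^{-1}d\lambda\;(2-X)^{-m}.$$
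The function $g$ has Gaussian decay on the contour. Since $(2-X)^{-1}$ has order $-1$ and $m$ may be arbitrarily large, (a) follows.

For (b), let $G$ be the inverse of $V$ on $(\ker V)^\perp$, extended by zero. It is skew-adjoint and smooth in the same Schatten class. Then
$$(\lambda-tV)^{-1}=\lambda^{-1}P-rG(1-r\lambda G)^{-1},\qquad \|(1-r\lambda G)^{-1}\|\le|\lambda|.$$
So this resolvent is smooth up to $r=0$, again with polynomial bounds. Also $X_t-tV$ is a polynomial in $r$. The two formulas above and Hölder's inequality give smoothness in trace norm.

At $r=0$ the resolvent of $X_t$ becomes $P(\lambda-PX_{[1]}P)^{-1}P$. Finally, $\nabla^H=PA_{[1]}P$ has adjoint $PA_{[1]}^*P$, so $PX_{[1]}P=\omega_H/2$. ∎

Flatness implies that $A+A^*$ supercommutes with $X$, so $c(A)$ is closed. Let $Y$ be self-adjoint, degree-preserving and of order zero. On $\mathbb R\times B$, the superconnection
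$$\tilde A=e^{sY}(A+ds\,\partial_s)e^{-sY} \tag{9}$$
is admissible, and the $ds$-component of $\tilde X$ is $Y$. Closedness of $c(\tilde A)$ therefore gives
$$\partial_s\,c(e^{sY}Ae^{-sY})=d\langle Y\rangle_{e^{sY}Ae^{-sY}}. \tag{10}$$

When $H$ has constant rank, define the large-time part of the torsion by
$$\tau(A)=-\int_0^\infty\Big[1_{t\ge1}\langle N\rangle_{A_t}-\chi'\big(1-\psi(t)\big)\Big]\frac{dt}t.$$
By Lemma 1(b), this converges and is smooth in families of constant cohomology rank. The same holds for the finite-rank forms $T$ and $\Theta$. Taking $Y=N$ in (10) gives
$$d\tau(A)=c(A)-c(H). \tag{11}$$

## 4. Proof of Theorem B

### 4.1 The large-time defect

Let $W=W'\oplus W''$ come from an orthogonal splitting $F=F'\oplus F''$, and let $q$ be the projection onto $W'$. An *extension* is an admissible superconnection
$$A=\begin{pmatrix}A'&\alpha\\0&A''\end{pmatrix}$$
such that $\alpha$ has order zero and $H',H,H''$ have constant rank. Its long exact sequence $\mathcal H$ is an exact sequence of flat Hermitian bundles.

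Let $A^u$ be obtained by replacing $\alpha$ with $u\alpha$, and put
$$S(A)=\int_0^1\big(\langle q\rangle_{A^u}-\langle q\rangle_{A^0}\big)\frac{du}u.$$
This involves only the fixed time $t=1$, and the integrand is smooth by Lemma 1(a).

For $u>0$ we have $A^u=u^qAu^{-q}$, so (10) gives $u\partial_uc(A^u)=d\langle q\rangle_{A^u}$. Letting $u\to0$ shows that $\langle q\rangle_{A^0}$ is closed. Hence $dS(A)=c(A)-c(A^0)$. Together with (11), this shows that
$$\sigma(A)=\tau(A)-\tau(A^0)+\Theta(\mathcal H)-S(A)$$
is closed.

**Lemma 2.**

*(a) If $Y$ is as in (9) and commutes with $q$, then $\sigma(e^YAe^{-Y})\equiv\sigma(A)$.*

*(b) $\sigma$ is continuous in smooth families of extensions in which $H',H,H''$ have constant rank.*

*(c) Suppose $A$ is an orthogonal sum of two parts, compatible with $q$ and $N$. On the first, $\alpha=0$. The second is $\nabla+\delta$ on $U'\oplus U''$, where $\delta:U''\to U'$ is a parallel degree-one isomorphism of finite-rank flat bundles. Then $\sigma(A)\equiv0$.*

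*Proof.* (a) The superconnection (9) is an extension over $\mathbb R\times B$. Apply (1) to the closed form $\sigma(\tilde A)$.

(b) The harmonic projections vary smoothly, and hence so does $\mathcal H$. Apply Lemma 1.

(c) Use (a) with $Y=\frac12\log\delta^*\delta$ on $U''$ and $Y=0$ on its orthogonal complement. This makes $\delta$ isometric. Now $\mathcal H$ is an orthogonal sum of isometric isomorphisms, so $\Theta(\mathcal H)=0$.

The first part contributes nothing to $\tau(A)-\tau(A^0)$ or to $S(A)$. On the second part, $\operatorname{Str}N=\operatorname{Str}q$; call this number $\mu$. There (4) gives
$$\langle N\rangle_{A_t}=\mu\psi(t),\qquad \langle N\rangle_{A^0_t}=\mu,\qquad \langle q\rangle_{A^u}=\mu\psi(u),$$
while $\chi'(A)=0$ and $\chi'(A^0)=\mu$. Therefore
$$\tau(A)-\tau(A^0)=\mu\int_0^1\big(\psi(t)-1\big)\frac{dt}t=S(A).\qquad∎$$

### 4.2 The degeneration

**Lemma 3.** *If $A=d^M$ comes from an extension of flat bundles, then $\sigma(A)\equiv0$.*

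*Proof.* Let $d'$ and $d''$ be the fibrewise differentials of $W'$ and $W''$. Identify cohomology with harmonic forms. The connecting map $\delta:H''\to H'$ is the compression of $\alpha_{[0]}$ to harmonic forms. It is parallel, so it has constant rank.

In each degree $k$, decompose orthogonally
$$W'^k=U_0^k\oplus U_2^k\oplus U_3^k,\qquad W''^k=U_4^k\oplus U_5^k\oplus U_7^k,$$
where
$$\begin{aligned}
U_0&=\operatorname{im}d', & U_2&=\operatorname{im}\delta, & U_3&=\ker\delta^*\oplus\operatorname{im}d'^*,\\
U_4&=\operatorname{im}d''\oplus\ker\delta, & U_5&=\operatorname{im}\delta^*, & U_7&=\operatorname{im}d''^*.
\end{aligned}$$
The six projections are operators of order zero by Hodge theory. Define the weight operator
$$w=3k+i\quad\text{on }U_i^k.$$

The connections $A'_{[1]}$ and $A''_{[1]}$ preserve closed forms and exact forms, and $\delta$ is parallel. Hence they preserve the flags
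$$U_0\subset U_0\oplus U_2\subset W',\qquad U_4\subset U_4\oplus U_5\subset W''.$$
The map $\alpha_{[0]}$ sends a closed form $x$ to a closed form of class $\delta[x]$. This gives the following list of all components of $A$.

| Component | Action | Change of weight |
|---|---|---|
| $d'$ | $U_3^k\to U_0^{k+1}$, zero elsewhere | $0$ |
| $d''$ | $U_7^k\to U_4^{k+1}$, zero elsewhere | $0$ |
| $\alpha_{[0]}$ | $U_4^k\to U_0^{k+1}$ | $-1$ |
| $\alpha_{[0]}$ | $U_5^k\to U_0^{k+1}\oplus U_2^{k+1}$ | $-2$ and $0$; the second part is $\delta$ |
| $\alpha_{[0]}$ | $U_7^k\to W'^{k+1}$ | $\le-1$ |
| $\alpha_{[1]}$ | $W''^k\to W'^k$ | $\le-1$ |
| $A'_{[1]},\ A''_{[1]}$ | preserve the flags | $\le0$; zero only for $U_i^k\to U_i^k$ |
| $A_{[2]}$ | $W'^k\to W'^{k-1}$ and $W''^k\to W''^{k-1}$ | $\le0$; zero only for $U_0\to U_3$ and $U_4\to U_7$ |

No component raises the weight. So $A(s)=s^{-w}As^w$ is a polynomial in $s$, and it is admissible for all $s\in[0,1]$.

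The maps $d'$, $d''$ and $\delta$ preserve weight, and $w$ commutes with the projections onto $H'$ and $H''$. Thus every $A(s)$, **including $A(0)$**, has the same diagonal differentials and the same connecting map. By the long exact sequence, its cohomology has constant rank. Lemma 2(a) and (b) now give $\sigma(A)\equiv\sigma(A(0))$.

The superconnection $A(0)$ consists of the weight-preserving entries of the table. It has the finite-rank bundle $U_2\oplus U_5$ as an orthogonal direct summand, on which it is $\nabla+\delta$. Here $\delta:U_5\to U_2$ is an isomorphism, and $A(0)^2=0$ says that $\nabla$ is flat and $\delta$ is parallel. On the complement, $A(0)$ has no component from $W''$ to $W'$. So $\sigma(A(0))\equiv0$ by Lemma 2(c). ∎

### 4.3 Small times

The form $\Sigma$ is closed by (3). Applying (1) to a path of metrics shows that its class is independent of the three Hermitian metrics. We may therefore assume that $F=F'\oplus F''$ orthogonally.

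For $u>0$, replacing $\alpha$ with $u\alpha$ amounts to a change of metrics, through the isomorphism $u^q$. The resulting sequence $F_u^\bullet$ thus has $\Sigma_u\equiv\Sigma$. By (2),
$$\Sigma_u-\sigma(A^u)=S(A^u)-\int_Ze\wedge T(F_u^\bullet)-\int_0^1\big(\langle N\rangle_{A_t^u}-\langle N\rangle_{A_t^0}\big)\frac{dt}t. \tag{12}$$

The first term on the right tends to zero as $u\to0$, by Lemma 1(a). So does the second, since $F_0^\bullet$ is orthogonally split.

For the third, write $X_u$ for the operator $X$ of $A^u$. The degree-$j$ part of $\langle N\rangle_{A_t^u}$ is $t^{-j}$ times that of
$$\varphi\operatorname{Str}\big(N(1+2t^2X_u^2)e^{t^2X_u^2}\big).$$
The operators $-4X_u^2$ are a smooth family of generalised Laplacians on $\Lambda T_b^*B\otimes\Lambda T^*Z\otimes F$. So $\langle N\rangle_{A_t^u}$ has an asymptotic expansion in integer powers of $t$, locally uniformly in $(b,u)\in B\times[0,1]$ [BGV, Ch. 2]. For each $u$ it tends to the same constant $\nu$. It is therefore $\nu+O(t)$ uniformly, and dominated convergence applies.

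Thus (12) tends to zero locally uniformly. Each $\sigma(A^u)$ is exact by Lemma 3, so all periods of $\Sigma$ vanish. This proves Theorem B. ∎

## 5. The transgression formula for the eta form

We derive (6) by the standard argument, so as not to assume it from [L].

Let $\mathrm{cl}(e_j)=e^j\wedge-\iota_{e_j}$ and $\widehat{\mathrm{cl}}(e_j)=e^j\wedge+\iota_{e_j}$ for a vertical orthonormal frame. The connection $\nabla^E+\omega/2$ commutes with $J$ and has curvature $-\omega^2/4$. Its graded Chern character form is $p(E)$.

Let $\mathbb B$ be the Bismut superconnection, at heat time $t^2/4$, of the signature operator twisted by this connection. The decomposition of $d^M$ and its adjoint [BL, §III] gives
$$C_t=\mathbb B+\tfrac t2\Phi,\qquad \Phi=-\tfrac12\sum_j\widehat{\mathrm{cl}}(e_j)\,\omega(e_j).$$
The endomorphism $\Phi$ anticommutes with $\gamma$ and with every $\mathrm{cl}(e_j)$. Thus (5) is the Chern character form of a unitary superconnection. It is real and closed, so $\partial_tp_t=d\eta_t$. Since $J^W$ and $C_t$ are real, its degrees are $1-\epsilon\epsilon_n$ modulo $4$, as required.

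**Small $t$.** With $f_i$ a horizontal frame,
$$C_t^2-\mathbb B^2=\tfrac{t^2}4\Big(\sum_j\mathrm{cl}(e_j)\nabla_{e_j}\Phi+\Phi^2\Big)+\tfrac t2\sum_if^i\,\nabla_{f_i}\Phi.$$
Getzler's rescaling makes $\mathrm{cl}(e_j)$ of size $t^{-1}$ and leaves $\widehat{\mathrm{cl}}(e_j)$ and $f^i$ unchanged. The difference above is therefore $O(t)$ after rescaling, and the limiting operator in Bismut's local index theorem [BGV, Ch. 10] is unaffected. Hence, locally uniformly with all derivatives,
$$p_t=\int_ZL\wedge p(E)+O(t).$$

Apply this over $\mathbb R\times B$ with vertical metric $e^{-2s}g^{TZ}$. This family is isometric to (9) with $Y=N-n/2$. Its Chern character form at $s=0$ is
$$p_t+ds\wedge t\eta_t. \tag{13}$$
Its $L$-form is pulled back from $M$ and has no $ds$-component. Therefore $\eta_t=O(1)$.

**Large $t$.** The coefficients of $C_t$ have the same parity for $\gamma$ as for $(-1)^N$. So its square can be computed with either sign convention, and flatness gives $C_t^2=-X_t^2$, as used in [AGS].

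Apply Lemma 1(b) to the same family over $\mathbb R\times B$. It shows that (13) is smooth in $1/t$ up to $1/t=0$, where its value is
$$\varphi\operatorname{tr}_H\Big(\gamma\,e^{(\omega_H/2+ds\,(N-n/2))^2}\Big)=p(H).$$
The equality holds because $ds\,(N-n/2)$ anticommutes with $\omega_H$. Hence $p_t\to p(H)$ and $\eta_t=O(t^{-2})$. Integrating $\partial_tp_t=d\eta_t$ proves (6). ∎

## 6. Proof of Theorem A

In both theories, (3) and (6) read
$$d\mathcal S(E)=\int_Z\mathcal I\wedge\kappa(E)-\kappa(H). \tag{14}$$
Take a path of geometries and a path of metrics on $E$. Denote the resulting objects over the cylinder by tildes. Apply (8) to $\tilde H$, and apply (1) and (14) to $\mathcal S(\tilde E)$. The terms $\int_I\kappa(\tilde H)$ cancel, leaving
$$\pi_!^1[E_1]-\pi_!^0[E_0]=-a\Big(\int_I\int_Z\tilde{\mathcal I}\wedge\kappa(\tilde E)\Big). \tag{15}$$
This uses only the definition of $\pi_!$ on generators.

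**The relations in $K$-theory.** The kernels $\mathcal K^j$ come from local systems of finitely generated $R$-modules. The alternating sum of the corresponding relations (7) is
$$[H]-[H']-[H'']=-a\big(\Theta(\mathcal H)\big).$$
So $\pi_!$ sends $[F]-[F']-[F'']+a(T(F^\bullet))$ to $-a(\Sigma)$. This is zero by Theorem B.

**The relations in $L$-theory.** Orthogonal sums are clearly respected. Relation (8) is respected by (15) with constant geometry.

Suppose $E=E'\oplus E''$ is hyperbolic. Then $H'$ and $H''$ are flat, isotropic and interchanged by $J^W$, so $H$ is hyperbolic. Moreover $C_t$ is block diagonal and $\gamma$ is off-diagonal, so the trace in (5) vanishes. Hence $\pi_![E]=0$.

**Restriction to the kernels.** By (14), $\kappa(\pi_!x)=\int_Z\mathcal I\wedge\kappa(x)$ for all $x$. So $\pi_!$ preserves the kernel of $\kappa$.

**Independence of the geometry.** Join two geometries by a path and put $\xi=\int_I\tilde{\mathcal I}$. This is an odd form with $d\xi=\mathcal I_1-\mathcal I_0$. We claim that
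$$\pi_!^1x-\pi_!^0x=-a\Big(\int_Z\xi\wedge\kappa(x)\Big).$$
For $x=[E]$ this is (15) with constant metric. For $x=a(\beta)$ it follows from $d\xi\wedge\beta\equiv\xi\wedge d\beta$. The right side vanishes when $\kappa(x)=0$. ∎
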